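\documentclass[a4paper,reqno,11pt]{amsart}
\usepackage[margin=28mm]{geometry}
\usepackage{amsmath,amssymb}
\newcommand{\F}{\mathbb{F}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\LL}{{\rm L}}
\newcommand{\UU}{{\rm U}}
\newtheorem{theorem}{Theorem}
\newtheorem{corol}[theorem]{Corollary}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{remk}{Remark}

\begin{document}

\title{Normalisers of maximal tori in almost simple groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $G$ be an almost simple group whose socle $G_0=O^{p'}(\bar G^F)$ is of Lie type, and let $N$ be the normaliser in $G$ of an $F$-stable maximal torus of $\bar G$. In their work on a conjecture of Vdovin, Burness and Thomas found the base size of $G$ on $G/N$ when $G=G_0$. We determine it for every $G$ and every torus. It equals $2$, apart from two families with socle $\LL_2(q)$ and twelve further tori.
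\end{abstract}

\maketitle

\section{Introduction}

Fix a simple algebraic group $\bar G$ of adjoint type over $\bar{\F}_p$ and a Steinberg endomorphism $F$ such that $G_0=O^{p'}(\bar G^F)$ is a simple group over $\F_q$, where $q=p^f$. Every automorphism of $G_0$ extends to a bijective endomorphism of $\bar G$ commuting with $F$, uniquely up to powers of $F$ \cite[Theorem 2.5.4]{GLS}. So an almost simple group $G$ with socle $G_0$ permutes the $F$-stable maximal tori $\bar T$ of $\bar G$, and $N=N_G(\bar T)$ is defined. The \emph{base size} $b(G,N)$ is the least number of conjugates of $N$ with trivial intersection.

For $G=G_0\not\cong \LL_3(2)$, Vdovin asked whether $N\cap N^x$ is a $p$-group for some $x$ \cite[Problem 17.42]{Kou}. Burness and Thomas \cite{BT} answered this by computing $b(G_0,N)$ in all cases. We remove the hypothesis that $G$ is simple.

\begin{theorem}\label{t:main}
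Let $G_0\le G\le {\rm Aut}(G_0)$, let $\bar T$ be an $F$-stable maximal torus of $\bar G$ and put $N=N_G(\bar T)$. Then $b(G,N)=2$, except in the cases of Table \ref{tab}, where $b(G,N)$ is as shown.
\end{theorem}

\begin{table}[h]
\[
\begin{array}{clll}\hline
b(G,N)&G_0&N\cap G_0&\text{Conditions}\\ \hline
3&\LL_2(q)&D_{2(q-1)/(2,q-1)}&{\rm PGL}_2(q)<G\\
&\LL_2(q)&D_{2(q+1)/(2,q-1)}&{\rm PGL}_2(q)\le G\\
&\LL_3(2)&7{:}3&\\
&\LL_3(3)&13{:}3&G\ne G_0\\
&\LL_4(2)&S_3\wr S_2&G\ne G_0\\
&\UU_3(3)&4^2{:}S_3&\\
&\UU_3(4)&5^2{:}S_3&G\ne G_0\\
&\UU_4(3)&4^2.S_4&G_0.\la\delta^2,\gamma\ra\le G\\
&\UU_5(2)&3^4{:}S_5&\\
&\UU_6(2)&3^4{:}S_6&\\
&\UU_7(2)&3^6{:}S_7&G\ne G_0\\
&{\rm Sp}_6(2)&3^3{:}(S_2\wr S_3)&\\
&\Omega_8^+(2)&3^4{:}(2^3{:}S_4)&\\
4&\UU_4(2)&3^3{:}S_4&\\ \hline
\end{array}
\]
\caption{The exceptions in Theorem \ref{t:main}}\label{tab}
\end{table}

\begin{corol}\label{c:main}
If $q\ge5$ and $\bar G$ has rank at least $2$, then there is $x\in G_0$ such that no nontrivial automorphism of $G_0$ normalises both $\bar T$ and $\bar T^x$.
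\end{corol}

\begin{remk}
(a) In the row for $\UU_4(3)$, $\delta$ generates the diagonal automorphisms modulo $G_0$, and $\gamma$ conjugates coordinates in an orthonormal basis. Thus ${\rm Out}(G_0)=\la\delta,\gamma\ra\cong D_8$.

(b) The exceptions $\LL_4(2).2$, $\UU_4(3).\la\delta^2,\gamma\ra$ and $\UU_7(2).2$ are detected neither by the socle nor by the results on soluble maximal subgroups mentioned below. The last comes from the classification of Hermitian self-dual codes of length $14$.

(c) The row for $\UU_3(4)$ shows that the bound $q\ge5$ in Corollary \ref{c:main} is sharp.
\end{remk}

For $G\ne G_0$, the closest earlier results concern maximal subgroups. Burness \cite{B} computed $b(G,N)$ when $N$ is soluble and maximal, and \cite[Proposition 4.2]{BT2} treats maximal $N$ in exceptional groups. The generic analogue for algebraic groups is in \cite{BGS}. We use \cite{B,BT,BT2} and two results of Burness and Huang \cite{BH1,BH2}. These papers rely in part on machine computation; we need no further computation of that kind.

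For exceptional groups we follow \cite{BT} in using the counting method of Liebeck and Shalev \cite{LSh}. That method fails for many small classical groups, so there we construct pairs of tori directly, adding one summand of the natural module at a time.

\medskip
\noindent\textbf{Notation.} Throughout, $\rho$ generates $\F_q^\times$, $\F_4=\{0,1,\omega,\bar\omega\}$, and $\F_9=\F_3(i)$ with $i^2=-1$ and $\theta=1+i$. A \emph{point} is a $1$-space, and $J$ is the all-ones matrix.

\section{Preliminaries}

From now on $A={\rm Aut}(G_0)$, $\tilde G=\bar G^F$, $T=\bar T^F$ and $N=N_A(\bar T)$. Call $\bar T$ \emph{good} if $N\cap N^x=1$ for some $x\in\tilde G$. As $\tilde G=TG_0$, we may then take $x\in G_0$, so $b(G,N\cap G)=2$ for every $G$.

\subsection{Maximal tori}

\begin{prop}\label{p:known}
{\rm (i)} Theorem \ref{t:main} holds if $G=G_0$ \cite[Theorem 1]{BT}.

{\rm (ii)} It holds if $N\cap G$ is maximal in $G$, and either $N\cap G$ is soluble \cite[Theorem 2]{B} or $G_0$ is exceptional \cite[Proposition 4.2]{BT2}.
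\end{prop}

Together with the tables in \cite{BHR}, part (ii) gives the rows of Table \ref{tab} for $\LL_3(2)$, $\LL_3(3)$, $\UU_3(3)$, $\UU_3(4)$, $\UU_4(2)$ and $\Omega_8^+(2)$. Taking $G=A$, it shows that the following are good:
\begin{itemize}
\item Singer tori in $\LL_3(q)$ and $\UU_3(q)$ for $q\ge4$, and in $\LL_5(2)$ and $\LL_7(2)$;
\item the torus $(q+1)^{n-1}$ in $\UU_n(q)$, for $n=3$, $q\ge5$ and for $n=4$, $q\ge4$;
\item the tori $(q+1)^2$ and $q^2+1$ in ${\rm Sp}_4(q)$, for even $q\ge4$;
\item the tori $(q^2+1)^2$, and $(q+1)^4$ with $q\ge3$, in ${\rm P\Omega}_8^+(q)$.
\end{itemize}

\begin{lem}\label{l:par}
Let $G_0$ be untwisted. Let $\bar P=\bar L\bar U$ be minimal among the $F$-stable parabolic subgroups containing $\bar T$, with $\bar T\le\bar L$, and let $\bar T^*$ be an $\bar L^F$-conjugate of $\bar T$. Let $u\in\bar U^F$. Suppose that for each simple root $\alpha$ outside $\bar L$, $u$ has a nonzero coordinate at a root congruent to $\alpha$ modulo the roots of $\bar L$. If $h\in A$ normalises $\bar T$ and $u\bar T^*u^{-1}$, then $h$ centralises $u$ and normalises $\bar P$ and $\bar T^*$.
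\end{lem}

\begin{proof}
An $F$-stable parabolic subgroup $\bar Q\ge\bar T$ is defined by a split cocharacter $\chi$ of $\bar T$. By minimality $\chi$ is central in $\bar L$, so $\bar L\le\bar Q$. If also $u\bar T^*u^{-1}\le\bar Q$, then $\bar L$ and $u\bar Lu^{-1}$ are Levi subgroups of $\bar P\cap\bar Q$, whence $u\in\bar Q$. So $\la\alpha,\chi\ra\ge0$ for all simple $\alpha$, and $\bar P\le\bar Q$. Therefore $h$ normalises $\bar P$, and hence $\bar L$ and $u\bar Lu^{-1}$. Finally, $\bar U$ is regular on the Levi subgroups of $\bar P$.
\end{proof}

\subsection{Probabilistic methods}

The next lemma is the usual union bound \cite{LSh}, \cite[Section 2.1]{BT}. A class $\mathcal C$ meets $N\cap N^x$, for random $x\in\tilde G$, with probability at most $|\mathcal C\cap N|^2/|\mathcal C|$.

\begin{lem}\label{l:count}
Divide the $\tilde G$-classes of elements of prime order that meet $N$ into families. Suppose the $i$th family has at most $a_i$ members in $N$, each with at least $b_i$ conjugates. In any family we may count cyclic subgroups instead of elements. If $\sum a_i^2/b_i<1$, then $\bar T$ is good.
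\end{lem}

We call the $(a_i,b_i)$ \emph{terms}. An element of $A$ of prime order $r$ is \emph{algebraic} if it is induced by an automorphism of the algebraic group. Otherwise it has \emph{field type}: a generator of the subgroup it generates is induced by some $F_0$ with $F_0^r=F$. It then has more than $\frac12q^{(1-1/r)\dim\bar G}$ conjugates (with $\sqrt q$ in place of $q$ for Suzuki and Ree groups). If such an element lies in $N$ and $F$ acts on the characters of $\bar T$ as $qw$, then $F_0$ provides an $r$th root of $w$.

\begin{lem}\label{l:dim}
Let $h\in N$ be algebraic of prime order $r$. Put $d=\dim[\bar T,h]$, and let $m$ be the number of roots moved by $h$.

{\rm (i)} $\dim h^{\bar G}\ge d+(1-1/r)m$.

{\rm (ii)} If $p=r=2$, then $Th$ contains at most $(q+1)^d$ involutions. They are root elements if $h$ induces a reflection of the Weyl group.

{\rm (iii)} If $h$ is a long root element and $\bar G$ is exceptional, then $p=2$ and $h$ induces a reflection.
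\end{lem}

\begin{proof}
The variety $C_{\bar G}(h)/C_{\bar T}(h)$ injects into the fixed locus of $h$ on $\bar G/\bar T$, whose tangent space at the base point has dimension at most $|\Phi|-m+m/r$, where $\Phi$ is the root system. This gives (i). In (ii), the elements of $\bar T$ inverted by $h$ form the torus $[\bar T,h]$, since $\bar T$ has no $2$-torsion. For the order of a torus, and for (iii), see \cite[Section 2.2]{BT}.
\end{proof}

\subsection{Frames}

Let $V$ be the natural module of a classical group, of dimension $n$ over $\F=\F_q$ (or $\F_{q^2}$ in the unitary case). We allow small $n$. Let $\Gamma$ be the group of semisimilarities, so $\Gamma=\Gamma{\rm L}(V)$ in the linear case. The \emph{frame} of $\bar T$ is the algebra $E$ of $\F$-endomorphisms of $V$ that are diagonal on its weight spaces. It is a product of fields, $V\cong E$ as a module, and $E$ determines $\bar T$. Write $gE$ for $gEg^{-1}$, and $N(E)$ for the normaliser in $\Gamma$.

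A \emph{pair} $(E,E')$ consists of the frames of two conjugate tori, and its group is $H=H(E,E')=N(E)\cap N(E')$. We use the following terms.
\begin{itemize}
\item The pair is \emph{rigid} if $H$ consists of scalars.
\item A subspace is \emph{free} if its stabiliser in $H$ consists of scalars.
\item Some vectors \emph{pin} the pair if no nontrivial isometry in $H$ fixes them all.
\end{itemize}

If $V$ carries a form, it is the orthogonal sum of its minimal nondegenerate $E$-submodules, the \emph{blocks}. A block is either \emph{elliptic} of type $e_d$, meaning irreducible of dimension $d$, or \emph{hyperbolic} of type $h_d$, meaning a sum of two totally singular irreducibles of dimension $d$. An elliptic block is a field $K$. Except for orthogonal $e_1$, it has an involution with fixed field $K_0$, and the form is
\[
\Tr_{K/\F}(\beta y\bar z)\quad\text{or}\quad Q(y)=\Tr_{K_0/\F_q}(\beta y\bar y).
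\]
Here $\bar\beta=-\beta$ in the symplectic case and $\bar\beta=\beta$ otherwise. Any such $\beta\ne0$ may be used. The unitary type $e_1$ and the orthogonal type $e_2$ are called \emph{anisotropic}; such a space has only one frame.

The \emph{type} of $E$ is the formal product of the types of its blocks, and a type is \emph{good} if it has a rigid pair. Tori of the same type are conjugate, except in orthogonal spaces with all blocks of type $h_d$, $d$ even. In that case our constructions only conjugate by elements of ${\rm SO}(V)$.

The blocks of $E$ and $E'$ are the \emph{rows} and \emph{columns} of the pair. A row \emph{meets} a column if they are not orthogonal. In a rigid pair with $n>1$, an anisotropic row and an anisotropic column share no nonzero vector, since a (pseudo-)reflection in such a vector lies in $H$.

\begin{lem}\label{l:comm}
Let $V=E=K$ be a field and let $x\in\Gamma$ be linear, with $x-1$ of rank $s$. Let $h$ normalise $E$ and $xE$ (in the linear case $h$ may be a correlation), and put $c=[h,x]$. If $n>4s$ then $c=1$. If $n=4s$ and $c\ne1$, then $c$ is an involution $y\mapsto\lambda\bar y$ with $[V,x]\le[V,c]$ and $C_V(c)\le C_V(x)$.
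\end{lem}

\begin{proof}
The linear map $c=(x^h)^{-1}x$ normalises $E$, and $c-1$ has rank at most $2s$. A linear element of $\Gamma{\rm L}_1(K)$ with a nonzero fixed vector is $K^\times$-conjugate to a Galois automorphism. If this has order $r$, the rank is $n(1-1/r)$. Rank exactly $2s$ forces $[V,c]=[V,x]+[V,x^h]$ and $C_V(c)=C_V(x)\cap C_V(x^h)$.
\end{proof}

By \cite{Co}, if $m\ge4$ then $\F_{q^m}^\times$ has a generator $\beta$ with any prescribed trace to $\F_q$. For any generator $\beta$ and any automorphism $\sigma$ of $\F_{q^m}$,
\begin{equation}\label{e:prim}
\beta^\sigma\in\F_q\beta\ \Longrightarrow\ \sigma=1,
\end{equation}
since $(q^m-1)/(q-1)$ cannot divide $p^k-1$ when $1<p^k\le q^{m/2}$.

\subsection{Gluing constructions}

Here $V$ carries a form. First let $V=(W\oplus W^*)\perp V'$, with $W$ and $W^*$ totally singular of dimension $d$. A pair of irreducible frames for ${\rm GL}(W)$ and a pair of type $\pi$ on $V'$ give a pair $(E,E^*)$ of type $h_d\pi$. For $u$ in the unipotent radical $U$ of the stabiliser of $W$, put $u_1=(u-1)|_{V'}$. Every linear map $V'\to W$ arises in this way.

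\begin{lem}\label{l:hyp}
{\rm (i)} Suppose $u\ne1$ and $\ker u_1$ contains no nonzero $E$-submodule. Then every $h\in H(E,uE^*)$ fixes $W$, centralises $u$ and lies in $H(E,E^*)$.

{\rm (ii)} If the pair on $V'$ has a free subspace $Y$ of dimension $\min(d,2)$ containing a generator of the $E$-module $V'$, then $h_d\pi$ is good. This holds if the pair is rigid and $\dim V'\ge2$.

{\rm (iii)} If $V'=0$ and $[V,u]\ne0$ is free for the pair on $W$, then $h_d$ is good.
\end{lem}

\begin{proof}
(i) Let $M\ne0$ be invariant under both frames, and suppose $W\not\le M$. Then $M$ and $u^{-1}M$ lie in $W^*\oplus V'$, so $u_1$ kills $M\cap V'$. Hence $M=W^*=u^{-1}M$ and $u=1$, a contradiction. So $W$ is the unique minimal common submodule, and $h$ fixes $W$, $W^*$ and $uW^*$. As $U$ is regular on the $U$-orbit of $W^*$, the claim follows.

(ii) Choose $u_1$ with kernel $Y^\perp$, and with image containing $1$ and a generator of the field $W$ over $\F$. Then $h$ fixes $Y$, so after scaling it is trivial on $V'$. It is thus an isometry fixing the image of $u_1$ pointwise, so $h=1$.

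(iii) After scaling, $h$ is trivial on $W$ and scalar on $W^*$. It centralises $u$, so $h=1$.
\end{proof}

If $d=1$, write $uw^*=w^*+v+cw$ with $v\in V'$, where $w,w^*$ is a hyperbolic pair. Then $\ker u_1=v^\perp$. If $h$ is scaled to fix $w$, and has multiplier $\mu$ and field automorphism $\sigma$, then (i) gives
\begin{equation}\label{e:vc}
hv=\mu v,\qquad c^\sigma=\mu c.
\end{equation}

\begin{lem}\label{l:glue}
Let $(E_0,E_0')$ and $(E_1,E_1')$ be pairs on $V_0$ and $V'$, with no block type in common and with $V_0$ elliptic. Suppose independent vectors $a_1,\dots,a_s$ pin the first pair. Then the type of $V_0\perp V'$ is good in each of the following cases.

{\rm (i)} $s=1$, the second pair has a free singular point, and either $a_1$ is singular or the spaces are orthogonal.

{\rm (ii)} The second pair is rigid, $V'$ has Witt index at least $s$, and $p$ is odd.

{\rm (iii)} The second pair is rigid, $q=2$, $s\le2$, and $V'$ is unitary of dimension at least $4$ or orthogonal of dimension at least $6$.
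\end{lem}

\begin{proof}
Let $z_1,\dots,z_s$ be a basis of a totally singular $Z\le V'$, free in case (i). Define $\phi:V_0\to V'$ by $\phi y=\sum(y,a_k)z_k$. Its adjoint $\phi^*$ has image $\la a_1,\dots,a_s\ra$. Let $c:V'\to Z$ vanish on $Z^\perp$ and satisfy
\[
(cy,y')+(y,cy')=-(\phi^*y,\phi^*y'),
\]
and also $(cy,y)=-Q(\phi^*y)$ in the orthogonal case. Then $g=1+\phi-\phi^*+c$ is an isometry. Consider the pair $(E_0\oplus E_1,\ g(E_0'\oplus E_1'))$. Each $h\in H$ fixes $V_0$ and the graph $gV_0$ of $\phi$, so it commutes with $\phi$ and $\phi^*$. If $h$ also commutes with $g$, then it preserves both given pairs and $Z$. After scaling it is trivial on $V'$, so it fixes each $a_k$, and $h=1$.

In (i) take $c=0$, or the unique solution in the orthogonal case. In (ii) take $c=-\phi\phi^*/2$. In both cases $h$ commutes with $g$.

In (iii) take $c=\omega\phi\phi^*$ in the unitary case; in the orthogonal case there are at most two solutions. Then $hgh^{-1}\in\{g,gt\}$, where $t$ is $1+\phi\phi^*$, or the root element with $[V',t]=Z$, respectively. If $hgh^{-1}=gt\ne g$, then $tE_1'$ lies in the $N(E_1)$-orbit $\mathcal O$ of $E_1'$. As $(z_k)$ varies, $t$ runs over a $\Gamma$-class of involutions. If $tE_1'\in\mathcal O$ for all of them, then $\mathcal O$ is invariant under the group they generate, namely ${\rm SU}(V')$ or $\Omega(V')$. Then $E_1\in\mathcal O$, so $E_1'=E_1$, contrary to rigidity. Hence some choice of $(z_k)$ works.
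\end{proof}

To repeat an elliptic type $\tau$, we must recognise the block added last. Put $j=2$ if $\tau$ is anisotropic and $q\le3$, and $j=1$ otherwise. A row of type $\tau$ is \emph{thin} if it meets at most $j+1$ columns, all of type $\tau$. Take a pair $(E_1,E_1')$ on $V'$, a new block $V_0$ of type $\tau$, and a sum $X$ of $j$ columns of type $\tau$. A \emph{step} adds the row $V_0$, and replaces the columns in $X$ by $j+1$ columns spanning $V_0\perp X$, as follows.

\smallskip
(S1) \emph{$\tau$ not anisotropic.} Given a pair on $V_0$ pinned by a singular vector, use the construction of Lemma \ref{l:glue}(i) with a singular $z\in X$. The new columns are $gV_0$ and $gX$.

(S2) \emph{$\tau$ anisotropic, $q\ge4$.} Choose $\lambda\in\{\rho,\rho^{-1}\}$ with $2\lambda^2\ne1$, so that $a=\lambda^{-2}-1\notin\{0,\pm1\}$. Let $\phi:V_0\to X$ be a similarity with multiplier $a$. Let $g$ be the isometry equal to $\lambda(1+\phi-\phi^*)$ on $V_0\perp X$ and trivial on its complement. The new columns are $gV_0$ and $gX$.

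(S3) \emph{$j=2$ and $X=X_1\perp X_2$.} Identify $V_0$, $X_1$ and $X_2$ isometrically with $\F_{q^2}$. The new columns are the $\F_{q^2}$-spans of
\[
(1,1,1),\ (1,\omega,\bar\omega),\ (1,\bar\omega,\omega)\quad(q=2),\qquad (1,1,\theta),\ (1,1,-\theta),\ (1,-1,0)\quad(q=3).
\]

\begin{lem}\label{l:step}
{\rm (i)} The row $V_0$ meets exactly the new columns, and no old row becomes thin. An old thin row meeting $j+1$ columns ceases to be thin if it is not orthogonal to $z$ in {\rm(S1)}, meets $X$ in {\rm(S2)}, or meets exactly one of $X_1,X_2$ in {\rm(S3)}.

{\rm (ii)} Suppose $h$ lies in the new group $H$ and fixes $V_0$. Then $h|_{V'}$ lies in $H(E_1,E_1')$ and fixes $X$, and it fixes $X_1$ in {\rm(S3)} if $q=3$. If $h|_{V'}$ is scalar, so is $h$.
\end{lem}

\begin{proof}
Project the new columns to $X$. We get $\la z\ra$ and $X$ in (S1), and $X$ twice in (S2). In (S3) we get three subspaces, any two of which span $X$. This gives (i).

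In (ii), $h$ permutes the new columns, so it fixes $X$. In (S1) it fixes $gV_0$, since $V_0\cap gV_0\ne0=V_0\cap gX$, and we argue as in Lemma \ref{l:glue}. In (S2), if $h|_{V'}=1$ then $h$ cannot swap the new columns, which are graphs of similarities with multipliers $a\ne a^{-1}$. In (S3), $X$ has only one frame of type $\tau^2$ if $q=2$, while $X_1$ is the only nondegenerate projection if $q=3$. In both (S2) and (S3), $h|_{V'}=1$ forces $h$ to fix the graph of an injection $V_0\to X$, so $h=1$.
\end{proof}

\begin{cor}\label{c:chain}
Let $\tau$ be elliptic. If it is not anisotropic, assume it has a pair with a free singular point.

{\rm (i)} Suppose a rigid pair of type $\pi$ has a column of type $\tau$, and either no thin row or just one, meeting $j+1$ columns. If $j=2$, suppose it has at least three columns of type $\tau$, and at least four if there is a thin row. Then $\pi\tau^k$ is good for all $k$.

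{\rm (ii)} Let $\tau$ be anisotropic and $q\ge4$. If $\pi$ is good, has no block of type $\tau$ and has dimension at least $3$, then $\pi\tau^k$ is good for all $k$.

{\rm (iii)} If $\tau$ is not anisotropic, then $\tau^k$ is good for all $k\ge2$ in each of these cases: $\tau$ is good; a singular vector pins a pair $(E,E)$ of type $\tau$, but its span is not free; there is a rigid pair of type $\tau^2$ in which each row meets each column.
\end{cor}

\begin{proof}
(i) By Lemma \ref{l:step}(i), we can make a step after which $V_0$ is the only thin row. For (S1), note that singular vectors span $X$. By Lemma \ref{l:step}(ii), the new pair satisfies the same hypotheses.

(ii) Apply the isometry $g$ of (S2) with any subspace $X\le V'$ isometric to $V_0$. Each $h\in H$ fixes $V_0$ and $gV_0$, so it commutes with $\phi$. Its field automorphism fixes $a$, which generates $\F_q$, so $h$ commutes with $g$. The new pair is therefore rigid. It has no thin row, so (i) applies.

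(iii) In the first two cases there are two non-isomorphic pairs with a marked singular point, one point being free and the other spanned by a pinning vector. (In the first case, mark two different points of a rigid pair.) Join them as in Lemma \ref{l:glue}(i). An element of $H$ swapping the rows would commute with $g$ and give an isomorphism between them, so we reach the third case. There, a column $X$ contains a singular $z$ lying in neither row: otherwise both rows contain singular vectors of $X$, and we may add two of these. Step (S1) now gives a pair to which (i) applies.
\end{proof}

\section{Linear and unitary groups}

\begin{prop}\label{p:l2}
Theorem \ref{t:main} holds if $G_0=\LL_2(q)$.
\end{prop}

\begin{proof}
For maximal normalisers this is \cite[Lemmas 4.7, 4.8]{B}; we give a uniform argument. A split torus is a pair of projective points. Two overlapping pairs are conjugate to $\{0,\infty\}$ and $\{1,\infty\}$, whose stabiliser is the group of field automorphisms; adding $\{\rho,\infty\}$ gives a base. Two disjoint pairs are conjugate to $\{0,\infty\}$ and $\{1,\lambda\}$, and both are fixed by $s:y\mapsto\lambda/y$.

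For nonsplit tori take $V=E=\F_{q^2}$ and $l_z(y)=y+z\bar y$, where $\lambda=z\bar z\ne1$. Every frame is some $l_zE$. Since $l_z^{-1}l_{z'}$ is a multiple of $y\mapsto(1-z\bar z')y+(z'-z)\bar y$, we have $l_zE=l_{z'}E$ if and only if $z'\in\{z,\bar z^{-1}\}$. For $z\ne0$, the involution $s:y\mapsto z\bar y$ normalises $E$ and $l_zE$.

In both cases $\det s=-\lambda$, and $\{\lambda,\lambda^{-1}\}$ is invariant under ${\rm PGL}_2(q)$. If $q\ge5$ and $\lambda=-\rho$, then $\lambda\ne\pm1$ and no nontrivial field automorphism preserves this set. So the stabiliser is $\la s\ra$, and $s\notin G_0$ for odd $q$. The result follows, noting that ${\rm Aut}(\LL_2(4))$ is sharply $3$-transitive on its six nonsplit tori.
\end{proof}

\begin{prop}\label{p:singer}
Singer tori in $\LL_n(q)$ are good for $n\ge4$.
\end{prop}

\begin{proof}
Let $q\ge3$ and $V=\F_{q^n}$. Choose a multiplicative generator $\beta$ with $\Tr\beta\ne-1,-2$, and let $x(y)=y+\Tr(\beta y)$. By Lemma \ref{l:comm}, any $h$ normalising $E$ and $xE$ centralises $x$. Indeed, the alternative for $n=4$ gives $[V,c]=\F_{q^2}$ and $\ker\Tr_{V/\F_{q^2}}\le C_V(x)$, forcing $\beta\in\F_{q^2}$.

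The product $ab$ is an invariant of the map $y\mapsto y+\Tr(by)a$ under $E^\times$-conjugation. The inverse adjoint for the trace form changes it to $-ab/(1+\Tr ab)$. So \eqref{e:prim} gives $h\in E^\times$, and then $h$ is scalar.

Let $q=2$ and use Lemma \ref{l:count}. For $n\ge8$ the single term $(2n(2^n-1),\,2^{n(n-1)/2-2})$ suffices; the smallest class that can occur consists of symplectic or orthogonal polarities. For $n=6$ there are $102$ subgroups of prime order, each with at least $13888$ conjugates. For $n=4$ we have $N=S_3\times 5{:}4<S_8$, and
\[
\tfrac{9}{28}+\tfrac{25}{210}+\tfrac{225}{420}+\tfrac1{56}+\tfrac1{336}<1.
\]
The cases $n=5,7$ were listed after Proposition \ref{p:known}.
\end{proof}

\begin{lem}\label{l:free}
Let $0<k<d$ and $(d,q)\ne(2,2)$. Then some pair of irreducible frames for ${\rm GL}_d(q)$ has a free $k$-space.
\end{lem}

\begin{proof}
For $d\ge3$, Propositions \ref{p:known} and \ref{p:singer} give a rigid pair, unless $(d,q)=(3,2)$. In that case $|H|=3$, which suffices. For $d=2$ take $(E,l_zE)$ with $z$ a multiplicative generator. The stabiliser of $\la1\ra$ in $N(E)$ is the Galois group modulo scalars, and no nontrivial conjugate of $z$ equals $z$ or $\bar z^{-1}$.
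\end{proof}

\begin{thm}\label{t:lin}
Theorem \ref{t:main} holds if $G_0=\LL_n(q)$ and $n\ge3$.
\end{thm}

\begin{proof}
We may assume $V=V_1\oplus\dots\oplus V_k$ with $k\ge2$ irreducible summands, of dimensions $n_1\le\dots\le n_k$. Choose a pair on each summand, and a block unitriangular $u$ with all $\phi_m=u_{m,m+1}:V_{m+1}\to V_m$ nonzero. By Lemma \ref{l:par}, we must show that only scalars preserve these pairs and centralise $u$. A semilinear such $h$ fixes each $V_m$ and commutes with each entry of $u$. A correlation reverses the sequences of dimensions, of pairs, and of ranks of the $\phi_m$.

\emph{Case 1. $n_k=1$.} Take all $\phi_m=1$ and put $c_m=u_{m,m+2}$. A correlation requires $c_m=1-c_{k-1-m}^\sigma$ for some field automorphism $\sigma$. So $c_1=\rho$, $c_{k-2}=1$ works if $k\ge4$ or $q=2$. If $k=3\le q$, use instead the pair $(E,xE)$ with
\[
x=\begin{pmatrix}0&\rho&1\\1&0&1\\1&1&1\end{pmatrix}.
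\]
This has two zero entries and one zero cofactor. Their number excludes correlations, and their positions exclude permutations. The cross ratio $x_{12}x_{33}/x_{13}x_{32}=\rho$ excludes field automorphisms.

\emph{Case 2. $n_k\ge3$, or $n_k=2$ and $q\ge4$, or $(n_{k-1},n_k,q)=(1,2,3)$.} Take all $\phi_m$ surjective, so that $h$ is scalar if it is scalar on $V_k$. If $n_{k-1}<n_k$, make $\ker\phi_{k-1}$ free by Lemma \ref{l:free}. Otherwise, the preceding results give three frames on $V_k$ whose common normaliser is scalar. Use two distinct ones on $V_k$, and the image of the third twice on $V_{k-1}$. Use equal frames on the other summands. In neither case is there a correlation.

\emph{Case 3. $q\le3$ and $n_{k-1}=n_k=2$.} Suppose $k\ge3$. Let $t\ge1$ be least with $n_{t+1}=2$, and use equal frames throughout. Take $\phi_t$ and $u_{t,t+2}$ of rank $1$, and the other $\phi_m$ bijective. The two kernels mark two points of $V_{t+1}\cong V_{t+2}$, and the two images mark two points of $V_t$ if $n_t=2$. Choose these to be bases for the normaliser, which acts on points as $S_3$ or $D_8$. Then $h$ is scalar, and the dimensions or ranks exclude a correlation.

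Let $k=2$. If $q=3$ then $N$ is a Sylow $2$-subgroup of $A$. The main theorem of \cite{BH2}, completing work of Zenkov, lists the almost simple groups with no two trivially intersecting Sylow subgroups, and $\LL_4(3)$ is not among the socles. If $q=2$ then $N$ is the stabiliser in $S_8$ of a partition of shape $3+3+2$. Given two such partitions, either two parts share two points, or their intersection matrix has two rows $(1,1,1)$. Either way there is a common symmetry. Proposition \ref{p:known}(i) gives $x$ with $|N\cap N^x|=2$, so $b(S_8,N)=3$.

\emph{Case 4. $q=2$ and $(n_{k-1},n_k)=(1,2)$.} If $k\ge3$, reorder the dimensions as $(1,2,1,\dots,1)$ and take $\phi_1\phi_2\ne0$. This marks two distinct points of $V_2$, so a linear $h$ is trivial. A correlation needs $k=3$, and would then change $u_{13}$ to $u_{13}+\phi_1\phi_2$. If $k=2$, then $N$ is a Sylow $3$-normaliser in $\LL_3(2).2$, as is the normaliser in Case 1.
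\end{proof}

For the rest of this section $V$ is unitary.

\begin{lem}\label{l:u}
The type $h_1e_1$ is good. So is every type of dimension at least $3$ with no block $e_1$, except $e_3$ when $q=2$.
\end{lem}

\begin{proof}
For $e_d$ with $d\ge5$, let $\beta$ generate a normal basis of $K_0/\F_q$, scaled to have trace $1$. Let $x$ be a pseudo-reflection in $\la1\ra$ of order $q+1$. By Lemma \ref{l:comm}, $H(E,xE)$ centralises $x$. So its elements are linear, and modulo scalars they are Galois automorphisms fixing $\beta$. Thus $e_d$ is good.

The type $e_3$ is good for $q\ge4$ by Proposition \ref{p:known}. For $q=3$ we have $N=7{:}6$, and Lemma \ref{l:count} applies since $\frac{49}{252}+\frac{49}{336}+\frac1{288}<1$. For $q=2$, take $\Tr\beta=0$. The singular vector $1$ pins $(E,E)$, and modulo scalars the stabiliser of $\la1\ra$ is generated by an antilinear involution. This involution is not central in the full point stabiliser, so conjugating $E$ gives a pair for which $\la1\ra$ is free. Corollary \ref{c:chain}(iii) and Lemma \ref{l:glue}(i) now settle the elliptic types.

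For $d\ge2$, $h_d$ is good by Lemmas \ref{l:hyp}(iii) and \ref{l:free}. Next let $V'$ have type $e_1$, $h_1$ or $e_3$, with equal frames. Identify $V'$ with its frame, so the form is $\Tr(\beta y\bar z)$. Choose $\beta$ of nonzero trace and fixed by no nontrivial $\F$-automorphism. Then $v=1$ is a nonsingular generator and pins the pair. Choose $c$ with $c+\bar c=-(v,v)$ and $c^{q-1}$ of order $q+1$. Then \eqref{e:vc} forces $\sigma=1$, $\mu=1$ and $h=1$. So $h_1e_1$, $h_1^2$ and $h_1e_3$ are good. Lemmas \ref{l:hyp}(ii) and \ref{l:glue}(i) give the remaining types.
\end{proof}

It remains to treat the types $\pi e_1^k$, where $\pi$ has no block $e_1$ and is good, or empty, or $h_1$, or $e_3$ with $q=2$.

\begin{prop}\label{p:u3}
Theorem \ref{t:main} holds if $G_0=\UU_n(q)$ and $q\ge3$.
\end{prop}

\begin{proof}
\emph{Case 1. $q\ge4$.} Corollary \ref{c:chain} covers good $\pi$, and also $h_1e_1^k$, starting from $h_1e_1$. For $e_1^n$, start from a rigid pair of type $e_1^3$ if $q\ge5$, or $e_1^4$ if $q=4$. We need only exclude two thin rows. By orthogonality their supports would be equal or disjoint. Equal supports make the pair decomposable, hence not rigid. So $q=4$, and after rescaling coordinates the two rows are spanned by $(1,a,0,0)$ and $(0,0,1,b)$ with $a,b\in\F_q$. A third is spanned by $(a,1,cb,c)$, and rescaling the last two coordinates makes $c\in\F_q$. Then coordinate conjugation lies in $H$, a contradiction.

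\emph{Case 2. $q=3$.} In dimension $4$, take the coordinate axes as columns and the spans of
\[
(0,1,1,\theta),\quad(1,0,-\bar\theta,1),\quad(i,\theta,1,1),\quad(-\bar\theta,-i,1,-1)
\]
as rows. The norms of the entries, scaled to sum to $1$, have patterns $0{+}{+}{-}$, ${+}0{-}{+}$, ${-}{+}{-}{-}$ and ${+}{-}{-}{-}$. So $H$ induces at most $(12)(34)$ on rows and columns. An element fixing them all is linear, since $\theta^{-1}\notin\F_3$ is a cross ratio, and so it is scalar. The map $h(y)=(\bar y_2,-\bar y_1,-\bar y_4,\bar y_3)$ preserves the pair. Thus $H/\F^\times=\la h\ra$ has order $2$, and $h\in G_0\gamma$.

Conjugating by $\delta$ moves $h$ into $G_0\delta^2\gamma$. So the base size is at most $3$, and it is $2$ unless $G$ contains $M=G_0.\la\delta^2,\gamma\ra$. Conversely, a two-point stabiliser meeting $M$ trivially has order at most $2$, so it meets ${\rm PGU}_4(3)$ trivially. But ${\rm PGU}_4(3)$ has a unique regular suborbit \cite[Theorem 4]{BH1}. So this stabiliser is conjugate to $\la h\ra\le M$, which is absurd.

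Now apply (S3) to columns $1$ and $2$. Each thin row meets exactly one of them, and $h$ swaps them. We obtain a rigid pair with a single thin row, so $e_1^n$ is good for $n\ge5$.

A block $h_1$ with hyperbolic pair $w,w^*$ determines the orthogonal points $\la w\pm w^*\ra$. So a normaliser of type $h_1e_1^{n-2}$ lies in one of type $e_1^n$, where it stabilises two axes of our choice. This settles $n\ge5$, and for $n=4$ we choose columns $1$ and $3$.

For good $\pi$, Lemma \ref{l:glue}(ii) requires one vector pinning a pair of type $e_1^k$. This is clear if $k=1$ or $k\ge4$. For $k=2$, the vector $(1,\theta)$ pins $(E,E)$. For $k=3$ put $x=I+iJ$. Norms distinguish its diagonal, and $x_{11}x_{22}/x_{12}x_{21}=i$. So, for the diagonal frame $E$,
\begin{equation}\label{e:s3}
H(E,xE)=\F_9^\times\times S_3,
\end{equation}
and $(1,i,0)$ pins this pair.
\end{proof}

\begin{lem}\label{l:u7}
Let $q=2$. Then $e_1^7$ is not good, and $e_1^n$ is good for $n\ge8$.
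\end{lem}

\begin{proof}
Let $(E,xE)$ have type $e_1^7$, with $E$ diagonal, and suppose every linear element of $H$ is scalar. Such a pair exists by Proposition \ref{p:known}(i). The graph $C$ of $x$ is a Hermitian self-dual code of length $14$. The group $H$ is the stabiliser of a $7$-set $S$ of coordinates in the semilinear monomial group of $C$.

A word of weight $2$ would give a pseudo-reflection in $H$. A word of weight $4$ with two coordinates in $S$ would give a transvection. So every \emph{tetrad} (support of a word of weight $4$) meets $S$ in an odd number of points. It follows that the tetrads are disjoint. Indeed, if two share two points then their symmetric difference is a tetrad, and if they share three then so is every $4$-subset of their union.

By the classification in \cite{MOSW,CPS}, there are exactly three codes with no word of weight $2$ and with disjoint tetrads. They have $3$, $2$ and $0$ tetrads, and their monomial groups have orders $3\cdot384$, $3\cdot576$ and $3\cdot1092$. By uniqueness each is equivalent to its conjugate, so the semilinear group is twice as large. In the first two cases there are only $384<768$ and $832<1152$ sets of size $7$ meeting every tetrad oddly. So $H$ is not scalar.

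The third code is the extended quadratic residue code, with $\LL_2(13)$ acting naturally. Each of its $91$ involutions fixes $40$ sets of size $7$. Two involutions fix a common one only if they generate $D_{14}$, and $156$ sets arise in this way. So $91\cdot40-6\cdot156=2704$ of the $3432$ sets are fixed by an involution, leaving no room for a regular orbit. Hence $H/\F^\times=\la h\ra$ has order exactly $2$.

Suppose $h$ fixes all rows and columns. Then $x$ can be scaled to have entries in $\F_2$, and its rows have weight $3$ or $5$. At most two have weight $3$, by disjointness. Two of weight $5$ would have a sum of weight $2$, giving a transvection in $H$. This is absurd, so after swapping the frames we may assume that $h$ moves a column $X_1$.

The thin rows have disjoint supports of size $3$, and if there are two then $h$ fixes the seventh column. So we can choose $X_2\ne hX_1$ such that each thin row meets exactly one of $X_1,X_2$. Step (S3) gives a rigid pair with one thin row, and Corollary \ref{c:chain}(i) applies.
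\end{proof}

\begin{prop}
Theorem \ref{t:main} holds if $G_0=\UU_n(2)$.
\end{prop}

\begin{proof}
Let $E$ be diagonal with respect to an orthonormal basis $(v_k)$. Put $x_n=I+J$ for $n=4,6$, and $x_5=I+\bar\omega J$. The points having weight $2$ in both $E$ and $x_nE$ are the $\la v_k+v_l\ra$. Hence, modulo scalars, $H_n=H(E,x_nE)$ lies in $S_n\times\la\gamma\ra$, where $\gamma$ is coordinate conjugation. A cross ratio of $x_5$ equals $\omega$, so $H_5$ is $S_5$ modulo scalars.

\emph{Type $e_1^n$.} The proof of Lemma \ref{l:u7} gives base size $3$ for $\UU_7(2).2$, so we need only bases of size $3$ for $n=5,6$. No nontrivial element of $S_5$ preserves the frame spanned by
\[
(1,\omega,1,0,0),\ (1,\omega,0,\omega,0),\ (1,\omega,0,0,\bar\omega),\ (\bar\omega,\bar\omega,1,\omega,\bar\omega),\ (\omega,1,1,\omega,\bar\omega),
\]
as the first three vectors show. This settles $n=5$. For $n=6$, apply (S3) to $(E,x_5E)$, add $V_0$ to the displayed frame, and use Lemma \ref{l:step}.

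\emph{Good $\pi$.} By Lemma \ref{l:glue}(iii), it suffices to pin a pair of type $e_1^k$ with at most two vectors. For $2\le k\le5$, take equal frames and two vectors whose coordinate pairs are distinct points of the projective line over $\F_4$. For $k=6$, use the pair just constructed and the vectors for $k=5$. For $k=1$ or $k\ge7$, one vector suffices.

\emph{Type $h_1e_1^{n-2}$.} Such a frame amounts to a frame of type $e_1^n$ together with a point of weight $2$, namely the third singular point of the block $h_1$. Mark $\la v_1+\omega v_2\ra$ in $E$, and mark $x_n\la v_{n-2}+\omega v_{n-1}\ra$ in $x_nE$. For $n=4,5$, only scalars in $H_n$ fix both points. For $n=5$ there is no thin row, so Corollary \ref{c:chain}(i) covers $n>5$.

\emph{Type $e_3e_1^{n-3}$.} The normaliser $9{:}6$ of a block $e_3$ preserves the eigenspaces of its normal subgroup $3^2$. Its involutions are antilinear and swap two of these three points. So we may refine $(E,x_nE)$ by placing blocks $e_3$ on rows $1,2,3$, and on columns $2,3,4$ if $n=4$, or $3,4,5$ if $n=5,6$. Modulo scalars, the only element that can survive is $h=(23)\gamma$ or $(12)(45)\gamma$, respectively. If $h$ normalised every choice of the first block, then so would $[h,D]$, where $D$ multiplies $v_2$ by $\omega$. But this acts on the block as a scalar times a pseudo-reflection, and $9{:}6$ has no such element. So some choice is rigid. For $n=6$ there is no thin row, and Corollary \ref{c:chain}(i) covers $n>6$.
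\end{proof}

\section{Even dimensional orthogonal groups}

The isomorphisms ${\rm P\Omega}_6^+(q)\cong\LL_4(q)$ and ${\rm P\Omega}_6^-(q)\cong\UU_4(q)$ show that every type of dimension $6$ is good, except $e_2^3$ for $q\le3$ and $h_1e_2^2$ for $q=2$. Moreover, by Proposition \ref{p:u3},
\begin{equation}\label{e:two}
\text{if $q=3$, then some pair of type $e_2^3$ has $|H/\F^\times|=2$.}
\end{equation}

\begin{lem}\label{l:o}
The type $e_4$ has a pair with a free singular point. The types $h_d$ with $d\ge3$, and $e_d^k$ with $d\ge4$ and $dk\ge6$, are good.
\end{lem}

\begin{proof}
Since $\Omega_4^-(q)\cong\LL_2(q^2)$, the first claim is Lemma \ref{l:free}. For $h_d$ use Lemma \ref{l:hyp}(iii), with $[V,u]$ a free $2$-space.

Let $d\ge8$, and let $\beta$ generate $K_0^\times$ and have trace $0$, so that $1$ is singular. There are more than $q^{d-2}$ nonsingular vectors $w\in1^\perp$, and at most $2q^{d/2+1}$ satisfy $\bar w\in\la1,w\ra$. Choose one that does not, and let $x$ be the Eichler transformation with $[V,x]=\la1,w\ra$. As $w\notin K_0$, Lemma \ref{l:comm} shows that $H(E,xE)$ centralises $x$. So it fixes $[V,x]$ and its unique singular point $\la1\ra$. By \eqref{e:prim}, the only nonscalar candidates are multiples of $y\mapsto\bar y$, which moves $[V,x]$. Thus $e_d$ is good.

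The type $e_4^2$ is good by Proposition \ref{p:known}. In a rigid pair each row meets each column, since every pair of type $e_4$ admits a nontrivial isometry ($-1$, or an involution from Proposition \ref{p:l2} if $p=2$). Now apply Corollary \ref{c:chain}(iii).
\end{proof}

\begin{lem}\label{l:o2}
Let $q=2$.

{\rm (i)} Some pair of type $e_2^4$ has $H\cong A_4$, acting naturally on rows and columns. It is pinned by one vector.

{\rm (ii)} The types $e_2^k$ for $k\ge5$, and $h_1e_2^k$ for $k\ge3$, are good.

{\rm (iii)} For $d\ge4$, the type $e_de_2^2$ has a rigid pair with no thin row of either type.
\end{lem}

\begin{proof}
Write a block $e_2$ as $\{0,a,b,c\}$, and a block $h_1$ as $\{0,x,y,z\}$ with $z$ nonsingular. The inner product of two words is the parity of the number of positions where they are nonzero and different. Take the coordinates as columns and the following planes as rows. Beside each plane are the ranks of its projections to the columns.
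\[
\begin{array}{ll|ll|ll}
\multicolumn{2}{c|}{e_2^4}&\multicolumn{2}{c|}{e_2^5}&\multicolumn{2}{c}{e_2^3h_1}\\ \hline
\la b0bc,ca0c\ra&2111&\la a0c0b,cabca\ra&21212&\la bca0,aacx\ra&2221\\
\la 0bcb,acc0\ra&1211&\la aa0b0,0cb0c\ra&12111&\la ccc0,b00y\ra&2111\\
\la bcb0,0cca\ra&1121&\la bcb00,c00ac\ra&21111&\la bbc0,ab0z\ra&2111\\
\la cb0b,c0ac\ra&1112&\la b00cc,ccabb\ra&21122&\la aa0x,0aby\ra&1112\\
&&\la 0aa0c,a0a0a\ra&11102&&
\end{array}
\]
A projection of rank $1$ marks a vector in a column.

In the first pair, each column has three distinct marks, so $H$ embeds in $S_4$ and $a000$ pins the pair. The double transpositions occur, as does $(234)$ combined with $(abc)$. But $(34)$ would have to be combined with $(bc)$, sending $b0bc$ to $c0bc$. This proves (i).

In the second pair, the rank matrix has no symmetry. Columns $2$, $3$ and $4$ each have two distinct marks, so $H$ is trivial on them. It is then trivial on row $1$, and hence everywhere.

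In the third pair, $H$ fixes row $1$ and hence $x$. So it is trivial on the last column and the last row, and it fixes all rows and columns. The marks make it trivial on column $2$, hence on row $1$, and hence everywhere. Neither of these two pairs has a thin row, so Corollary \ref{c:chain}(i) gives (ii).

For (iii), let $V_0$ have type $e_2^2$ and form $y_1y_2+y_3y_4$, and let $V'=K$ have type $e_d$. Choose $\phi:V_0\to V'$ of rank $3$ with $Q(\phi y)=y_1y_4+y_2^2$. By Witt's lemma we may take its image to contain a nonsingular vector $1$ and a generator of the field $K$. The graph $V_0'$ of $\phi$ is again nondegenerate of plus type, and $V_0\cap V_0'=\ker\phi$ is a singular point.

Let $S$ be the stabiliser of $V_0'$ in $N(E)$. By the choice of image, $S$ is faithful on $V_0$, so $S\le D_8$. It is also faithful on $V'$, since no nontrivial isometry $h$ of $V_0$ has $[V_0,h]$ a singular point. Thus $S$ embeds in $(2^{d/2}+1){:}d$, so it is cyclic. Its involution, if there is one, is nontrivial on $V_0'^\perp$, since $V'\cap V_0'=0$. Choose a frame of type $e_d$ on $V_0'^\perp$ that it does not normalise. The resulting pair is as required.
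\end{proof}

\begin{prop}\label{p:tri}
If $G_0={\rm P\Omega}_8^+(q)$ and the class of $\bar T$ is invariant under triality, then $\bar T$ is good, unless $q=2$ and its type is $e_2^4$.
\end{prop}

\begin{proof}
The invariant types are $h_1^4$, $h_2h_1^2$, $h_3h_1$, $h_2e_2^2$, $e_6e_2$, $e_4^2$ and $e_2^4$. The last two are covered by Proposition \ref{p:known}. Let $\alpha_2$ be the central simple root, write $x_{12}$ for $x_{\alpha_1+\alpha_2}$ and so on, and let $\kappa$ be the graph automorphism swapping $\alpha_3$ and $\alpha_4$. We use Lemma \ref{l:par} for the first four types.

\emph{Type $h_1^4$.} Put $u=x_1(1)x_3(1)x_4(1)x_2(1)x_{12}(\rho)x_{123}(1)$. The terms of height at most $2$ force $h\in\la\kappa\ra$, and the last term excludes $\kappa$.

\emph{Type $h_2h_1^2$.} Here $\bar L$ has roots $\pm\alpha_2$. Put $u=x_1(1)x_{23}(1)x_{24}(1)x_{123}(1)$. The first three factors mark points $P,P',P'$ in three copies of the natural module for $\bar L'$, with $P\ne P'$. So $h$ fixes $P$, $P'$ and the first node. If $q\ge3$, choose $\bar T^*$ to make $P$ free. For every $q$ we get $h\in Z(\bar L)\la\kappa\ra$, hence $h\in\la\kappa\ra$, and $h=1$ as before.

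\emph{Type $h_3h_1$.} Here $\bar P$ is the stabiliser of a $3$-space $W$, so $h$ comes from $\Gamma$. Take $u_1:V'\to W$ injective with free image.

\emph{Type $h_2e_2^2$ with $q\ge3$.} Now $\bar L$ has three factors $A_1$. One acts on $W$, and the other two act on $V'=M\otimes M$, where $\dim M=2$. Take equal frames on $W$, and the same pair of distinct frames on both copies of $M$. Then $h$ fixes the first factor, so it comes from $\Gamma$.

For $q\ge4$, take a basis $m,m'$ of $M$ with $\la m\ra$ free. Then $Y=\la m\otimes m,\ m\otimes m'+\rho\,m'\otimes m\ra$ has a unique singular point and is moved by the swap. So $Y$ is free, and we finish as in Lemma \ref{l:hyp}(ii).

For $q=3$, the group of the pair on $V'$ is $(Q_8\circ Q_8).2$. In the quaternion basis it is the monomial group $2^4{:}2^2$, with $2^2$ regular on coordinates. Put $Y=\la(1,1,0,1),(0,0,1,1)\ra$. Modulo scalars its stabiliser has order at most $2$, and a nontrivial element induces a transposition of the four points of $Y$. Choose $u_1$ with kernel $Y^\perp$ so that this transposition avoids the normaliser $D_8$ on $W$.

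\emph{Type $h_2e_2^2$ with $q=2$.} Here $N$ normalises a subgroup ${\rm SL}_2(2)^4$. So it lies in a normaliser $N_1$ of type $e_2^4$, where it centralises one of the $36$ conjugate root elements. Take $N_1$ and $N_1'$ from Lemma \ref{l:o2}(i). The six root elements on rows $1,2$ generate $\Omega_4^+(2)$, so one of them, say $t$, has trivial centraliser in $A_4$. As $\Gamma$ has index $3$ in $A$, the centraliser $S$ of $t$ in $N_1\cap N_1'$ has order at most $3$. The root elements of $N_1'$ generate $N_1'\cap G_0$, which has trivial centraliser in $A$. So one of them has trivial centraliser in $S$, as required.

\emph{Type $e_6e_2$.} Here $|T|=(q^3+1)(q+1)$ and $w=-c$, with $c$ of order $3$. The algebraic part of $N/T$ is $C_{W(F_4)}(w)=\la w\ra\times S_3$. As $w$ has no square or cube root in $W(F_4)$, elements of field type have order at least $5$. We apply Lemmas \ref{l:count} and \ref{l:dim} with these terms:
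\begin{itemize}
\item $(q+1,\,q^3(q^4-1))$, three times, for the involutions over the reflections $s\in S_3$;
\item $(3|T|,\,q^6(q^4-1)^2)$ for subgroups generated by triality automorphisms;
\item $(|T|,\,q^{12}/4)$ for elements of $T$;
\item $(4|T|,\,q^{15}/2)$ for involutions over $-1$ and $-s$;
\item $(|T|,\,q^{15}/2)$ for subgroups over $\la c\ra$;
\item $(36f|T|,\,q^{22}/2)$ for field type, when $f\ge5$.
\end{itemize}
These suffice for $q\ge3$. For $q=2$, the third and fourth counts improve to $8$ and $54$, and the sum is less than $0.97$.
\end{proof}

\begin{thm}\label{t:o}
Every type of even dimension $n\ge8$ is good, except $e_2^4$ for $q=2$. Theorem \ref{t:main} holds if $G_0={\rm P\Omega}_n^\pm(q)$.
\end{thm}

\begin{proof}
Write the type as $\pi e_2^k$, where $\pi$ has no block $e_2$.

\emph{Case 1. $\pi$ is empty or $e_4$.} For $q\ge4$, apply Corollary \ref{c:chain}(i) to $e_2^3$ and $e_4e_2$. A rigid pair of type $e_2^3$ has at most one thin row. Indeed, two thin rows with equal supports make the third row a column. With different supports, they have orthogonal projections to a common column. These have rank $1$, so each row shares a nonzero vector with its other column.

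For $q=2$, use Lemma \ref{l:o2}. One step (S3) from $e_4e_2^2$ gives $e_4e_2^3$, and Lemma \ref{l:glue}(i) gives $e_4e_2^k$ for $k\ge4$.

Let $q=3$. The type $e_2^4$ is good by Proposition \ref{p:known}. View the pair in \eqref{e:s3} over $\F_3$. Its frames intersect in $\F_9$, so its group is unchanged. Apply (S3), identifying $X_1$ with $\F_9$ linearly and $X_2$ antilinearly. Every old row now meets four columns, so the new group embeds in $\F_9^\times$. Apply (S3) again, taking $X_1$ to be the new column $\la(1,1,\theta)\ra$ and $X_2$ the untouched column. Only $\pm1\in\F_9^\times$ can fix this $X_1$. So we have a rigid pair of type $e_2^5$ with one thin row, and $e_2^k$ is good for $k\ge5$.

By Lemma \ref{l:glue}(i), $e_4e_2^k$ is good if one vector pins a pair of type $e_2^k$. This is clear for $k\ge3$, using \eqref{e:two}. For $k=2$, write the space as $M\otimes M$. Take a pair with a free point $\la m\ra$ on the first factor, and equal frames on the second. An isometry in $H$ fixing $m\otimes m$ is $1\otimes h_2$, with $h_2$ unipotent and in a $2$-group, so it is trivial.

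\emph{Case 2. $\pi$ is $h_1$, $h_1^2$ or $h_2$.} Let $q\ge3$. The type $h_2e_2^2$ is in Proposition \ref{p:tri}. The others follow from $h_1e_2^2$ and from $e_2^k$, $k\ge3$, by Lemma \ref{l:hyp}(ii). When $k=q=3$, use \eqref{e:two}: the nontrivial element $h$ has fewer than $8^3$ eigenvectors, so there is a generator $v$ with $hv\notin\la v\ra$, and we take $Y$ containing $v$ but not $hv$.

Let $q=2$. For $\pi=h_1$ use Lemma \ref{l:o2}(ii). Otherwise $\pi$ occupies a $4$-space of plus type, which has a unique frame of type $e_2^2$. So the normaliser lies in one of type $e_2^{k+2}$, where it stabilises two blocks of our choice. This settles $k\ge3$. For $k=2$, choose rows $1,2$ and columns $1,3$ in Lemma \ref{l:o2}(i).

For $n=8$, triality permutes $h_1^2e_2^2$ with the two classes $h_2^2$, and $h_1e_4e_2$ with the two classes $h_4$. For the first member of each triple, $N$ comes from $\Gamma$, and the type is good by the above or by Lemma \ref{l:hyp}(ii). So all six classes of tori are good. With Proposition \ref{p:tri}, this proves Theorem \ref{t:main} for ${\rm P\Omega}_8^+(q)$. In all other cases $A=\Gamma/\F^\times$.

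\emph{Case 3. $\dim\pi\ge6$.} First, $\pi$ is good. The type $h_2e_4$ is good by Lemma \ref{l:hyp}(ii), taking $Y$ to be a tangent line at a free singular point. Every other $\pi$ is obtained from this type, $h_2^2$, a type of dimension $6$ or a good type in Lemma \ref{l:o}, by means of Lemmas \ref{l:glue}(i) and \ref{l:hyp}(ii).

For $q\ge4$, Corollary \ref{c:chain}(ii) now applies. For $q\le3$, by Lemma \ref{l:glue} it suffices to pin a pair of type $e_2^k$ with at most two vectors. This is clear if $k=1$ or $k\ge4$. If $q=3$ and $k\le3$, take equal frames and two vectors whose components form bases of the blocks with distinct Gram matrices. If $q=2$ and $k=3$, take the two frames on $\F_4^3$ appearing in (S3). Their group is $\F_4$-semilinear, and $(1,0,0)$, $(\omega,1,0)$ pin them.

This leaves $q=k=2$. If $\pi$ has an elliptic block $e_d$, start from Lemma \ref{l:o2}(iii). Add the other copies of $e_d$ by Corollary \ref{c:chain}(i), and the remaining blocks by Lemmas \ref{l:glue}(i) and \ref{l:hyp}(ii). Otherwise, by Case 2 and Lemma \ref{l:hyp}(ii), we may assume $\pi=h_d$ with $d\ge3$. Use Lemma \ref{l:hyp}(i), with a pair on $W$ whose group has order dividing $3$, and with $\ker u_1$ a singular point. Then $h|_{V'}$ lies in the point stabiliser $D_8$, which is faithful on $V'/\ker u_1$. So $h$ is trivial on $V'$ and on the $3$-space $u_1V'$. As the pair on $W$ can be taken rigid for $d>3$, we get $h=1$.
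\end{proof}

\section{Odd dimensional orthogonal groups and symplectic groups}

\begin{thm}
If $G_0=\Omega_n(q)$, with $nq$ odd and $n\ge7$, then $\bar T$ is good.
\end{thm}

\begin{proof}
The type is $e_1\pi$, where $\pi$ has even dimension at least $6$. By the previous section, including \eqref{e:two}, some pair of type $\pi$ has a free singular point. Apply Lemma \ref{l:glue}(i).
\end{proof}

\begin{thm}
Theorem \ref{t:main} holds if $G_0={\rm PSp}_n(q)$ and $n\ge4$.
\end{thm}

\begin{proof}
The type $h_d$ is good for $d\ge2$ and $q\ge3$, by Lemmas \ref{l:hyp}(iii) and \ref{l:free}.

\emph{Case 1. $q$ is odd.} For $e_d$, let $\beta^2$ generate $K_0^\times$, so that $\beta$ generates the field $K$. The maps $y\mapsto\lambda\bar y$ with $\lambda\bar\lambda=1$ have multiplier $-1$. So if $d\ge4$ and $x$ is a transvection with centre $\la1\ra$, Lemma \ref{l:comm} shows that $H(E,xE)$ centralises $x$. Modulo scalars it consists of Galois automorphisms fixing $\beta$, so $e_d$ is good. For $e_2$, the vector $1$ pins $(E,E)$, and Lemma \ref{l:free} gives a pair with a free point.

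For $h_1e_2$ and $h_1^2$, take equal frames on $V'$ and $v=c=1$ in \eqref{e:vc}. When $V'=\F_q\times\F_q$, use the trace form with $\beta=(\rho,-\rho)$. Then $\mu=1$, and $h|_{V'}$ is a ring automorphism fixing $\beta$, so $h=1$. Corollary \ref{c:chain}(iii) and Lemmas \ref{l:glue}(i) and \ref{l:hyp}(ii) give all other types.

\emph{Case 2. $q$ is even.} If $q=2$ then $A=G_0$, so let $q\ge4$. For $n\ge6$, $N$ preserves up to scalars the unique quadratic form that polarises to the given form and is invariant under $\bar T$. So the previous section applies.

Let $n=4$. The elliptic types are covered by Proposition \ref{p:known}. Graph automorphisms swap $h_2$ and $h_1e_2$, so both are good. For $h_1^2$, apply Lemma \ref{l:par} with $u=x_a(1)x_b(1)x_{a+b}(\rho)x_{2a+b}(t)$. Then $h$ lies in the cyclic group of graph and field automorphisms, and it is not a nontrivial field automorphism. So $h$ can only be the involution of this group, swapping the last two root subgroups. It cannot centralise $u$ for both $t=0$ and $t=1$.
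\end{proof}

\section{Exceptional groups}

We apply Lemmas \ref{l:count} and \ref{l:dim}. For class sizes see \cite[Proposition 2.11]{BT2}, \cite[Chapter 22]{LSe} and \cite[Chapter 4]{GLS}. For the orders of tori and their normalisers see \cite[Section 7]{BT} and the tables cited there. By Proposition \ref{p:known}, we may assume that $A\ne G_0$ and that $N$ is not maximal in $A$. This disposes of ${}^2B_2(q)$. Let $W$ now denote the Weyl group.

\begin{prop}
If $G_0=E_8(q)$, $E_7(q)$, ${}^2F_4(q)$ or ${}^2G_2(q)$, then $\bar T$ is good.
\end{prop}

\begin{proof}
We have $q\ge4$, $3$, $8$, $27$, respectively, and the following terms suffice.
\[
\begin{array}{ll}
E_8:&(f|W|(q+1)^8,\ q^{58})\\
E_7:&(63(q+1),\ q^{34})\text{ for root elements, and }(f|W|(q+1)^7,\ q^{52})\\
{}^2F_4:&(96f(\sqrt q+1)^4,\ (q-1)q^{10})\\
{}^2G_2:&(6f(q+\sqrt{3q}+1),\ (q-1)q^3)
\end{array}
\]
\end{proof}

\begin{prop}
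If $G_0=E_6(q)$ or ${}^2E_6(q)$, then $\bar T$ is good.
\end{prop}

\begin{proof}
The algebraic classes of dimension less than $40$ have dimension $22$ (root elements), $26$ (graph automorphisms with centraliser $F_4$) or $32$. By Lemma \ref{l:dim}, those of dimension $26$ lie over the $45$ elements $-y$ with $y\in W$ of type $4A_1$. Those of dimension $32$ lie over the identity, the $36$ reflections or the $270$ elements of type $2A_1$. For $q\ge3$ we have $|T|\le(q+1)^6$ and use
\[
(36(q+1),(q-1)q^{21}),\quad(45|T|,(q-1)q^{25}),\quad(307|T|,(q-1)q^{31}),\quad(2f|W||T|,q^{38}).
\]
If $q=2$ and $N$ is not maximal, then $|N|\le2\cdot1440\cdot3^5$. By Lemma \ref{l:dim}(ii), the terms become $(108,2^{21})$, $(405,2^{25})$, $(3159,2^{31})$ and $(699840,2^{40})$. The sum is less than $1/2$.
\end{proof}

\begin{prop}
If $G_0=F_4(q)$, then $\bar T$ is good.
\end{prop}

\begin{proof}
If $p$ is odd then $q\ge9$, and $(1152f(q+1)^4,q^{16})$ suffices. Let $p=2$. Long and short root elements give $(24(q+1),q^{16})$. For $q\ge4$, the other elements give $(2304f(q+1)^4,q^{22})$.

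Let $q=2$. The class of dimension $22$ lies over the $18$ elements of type $2A_1$, giving $(162,2^{22})$. The other inner classes have size at least $2^{28}$, and outer involutions have at least $2^{26}$ conjugates. If $T\ne3^4$ then $|N\cap G_0|\le3528$, which suffices. If $T=3^4$, then $W$ has $139$ involutions and $81$ elements of order dividing $3$, and $-1$ has $24$ square roots in the outer coset of $W.2$. With the terms $(139\cdot81,2^{28})$, $(81^2,2^{28})$ and $(24\cdot81,2^{26})$, the total is less than $0.8$.
\end{proof}

\begin{prop}
If $G_0=G_2(q)$, then $\bar T$ is good.
\end{prop}

\begin{proof}
Each reflection inverts a connected subgroup of $\bar T$, so its coset contains at most $q+1$ involutions. Inner elements of order $3$ outside $T$ have class dimension at least $10$. Involutions of field type lie over square roots of $w$ in a coset of $W$ in $D_{24}$. There are at most $8$ such roots if $w=1$, and at most $2$ otherwise. So we have these terms:
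\begin{itemize}
\item $(3q+5,\,(q-1)q^5)$ for classes of dimension $6$, with $2$ in place of $3q+5$ if $p$ is odd;
\item $(q^2+8q+10,\,q^8-q^2)$ for the other inner involutions;
\item $(3(q+1)^2,\,q^{10}/3)$ for the other inner elements;
\item $(8(q-1)^2,\,q^7)$ for involutions of field type;
\item $(24f(q+1)^2,\,q^{28/3}/2)$ for field type of odd order, when $f\ge3$.
\end{itemize}
The sum is less than $0.9$ for all $q\ge3$.
\end{proof}

\begin{prop}
If $G_0={}^3D_4(q)$, then $\bar T$ is good.
\end{prop}

\begin{proof}
As $N$ is not maximal, $|T|\le(q^3+1)(q+1)$. Moreover $(N\cap G_0)/T$ is $2^2$, or is $D_{12}$ and contains exactly three reflections. Root elements give $(3(q+1),\,(q^2-1)(q^8+q^4+1))$. Subgroups generated by graph automorphisms give $(3|T|,\,q^6(q^8+q^4+1))$. For $q\ge3$, the remaining elements give $(12f|T|,q^{14}/2)$. For $q=2$, the remaining involutions give $(108,2^{16})$, and inner elements of odd order give $(81,2^{16})$. The sum is always less than $0.8$.
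\end{proof}

All socles have now been treated, so Theorem \ref{t:main} is proved. Corollary \ref{c:main} follows, because every torus not listed in Table \ref{tab} has been shown to be good.

\end{document}
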